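\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bfseries The Fujita Critical Curve and Tail Thresholds for\\
Reaction--Diffusion Systems with Two Orders of Diffusion\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the weakly coupled system
\[
\partial_tu+(-\Delta)^{\alpha/2}u=v^p,\qquad
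\partial_tv+(-\Delta)^{\beta/2}v=u^q
\qquad\text{in }(0,\infty)\times\R^N
\]
has a nontrivial nonnegative global solution. The answer covers all $0<\alpha<\beta\le2$, all $p,q>0$ with $pq>1$, and every borderline case. For the Laplacian in both equations it is the theorem of Escobedo and Herrero. For distinct orders there is no scaling, and the critical curve consists of five explicit branches. Three belong to the blow-up region, while the other two carry global solutions.

The fast component creates an algebraic tail in the slow one, even from compactly supported data. One passage through the system changes the exponent of this tail by an affine map, and a local comparison argument bounds the exponent from below. The same analysis gives the critical decay rates of the initial data, which may now depend on the dimension.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

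This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+(-\Delta)^{\alpha/2}u=v^p&\text{in }(0,\infty)\times\R^N,\\[1mm]
\partial_tv+(-\Delta)^{\beta/2}v=u^q&\text{in }(0,\infty)\times\R^N,\\[1mm]
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge1$ and
\[
(\mathcal P)\qquad 0<\alpha<\beta\le2,\qquad p,q>0,\qquad pq>1,
\]
\[
(\mathcal U)\qquad u_0,v_0\in L^\infty(\R^N),\qquad u_0,v_0\ge0,\qquad u_0+v_0\not\equiv0\ \text{ a.e.}
\]
The equations can be interchanged, so $(\mathcal P)$ covers every pair of distinct orders. If $pq\le1$, the associated ordinary differential system is global and provides a supersolution for any bounded data.

We ask two questions. For which parameters does \eqref{eq:main} admit a global solution? When it does, how fast must the data decay at infinity?

For the scalar equation $\partial_tu+(-\Delta)^{\alpha/2}u=u^p$, $p>1$, positive global solutions exist exactly when $N>\alpha/(p-1)$; see \cite{Fujita,Sugitani,Weissler}. For \eqref{eq:main} with $\alpha=\beta=2$, Escobedo and Herrero \cite{EH} proved that the corresponding condition is
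\begin{equation}\label{eq:EH}
N>\alpha\,\frac{\max\{p,q\}+1}{pq-1}.
\end{equation}
A common fractional order, with $p,q>1$, is treated in \cite{KO}. In these problems the threshold can be read off from a scaling of the equations. No such scaling exists for $\alpha\ne\beta$: at time $t$ the two components have diffused over the different distances $t^{1/\alpha}$ and $t^{1/\beta}$.

Let $S_\gamma(t)=e^{-t(-\Delta)^{\gamma/2}}$ and $\D_\gamma g(t)=\int_0^tS_\gamma(t-\sigma)g(\sigma)\,d\sigma$.

\begin{definition}
A \emph{global solution} of \eqref{eq:main} is a pair of measurable functions $u,v:(0,\infty)\times\R^N\to[0,\infty]$, finite almost everywhere, such that at every point
\begin{equation}\label{eq:mild}
u=S_\alpha(t)u_0+\D_\alpha(v^p),\qquad v=S_\beta(t)v_0+\D_\beta(u^q).
\end{equation}
\end{definition}

If there is no global solution, then the minimal solution of \eqref{eq:mild}, which is bounded for a short time, blows up in finite time. To state the result, set
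\begin{equation}\label{eq:Ni}
\begin{gathered}
N_1=\frac{\alpha q+\beta}{pq-1},\qquad
N_2=\frac{\alpha p+\beta}{pq-1},\qquad
N_3=\frac{\alpha\beta(q+1)}{\alpha q(p-1)+\beta(q-1)},\\
N_4=\alpha+\frac{N_1}{q},\qquad N_5=\frac{\alpha+N_1}{q}.
\end{gathered}
\end{equation}
Condition $(\mathcal G)$ is defined by the following table. The number $N_3$ enters only in the last row, where its denominator $(\alpha pq-\beta)+q(\beta-\alpha)$ is positive.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c}
\hline
Range of exponents & Condition $(\mathcal G)$\\ \hline
$q<1$ & $N\ge N_5$\\ \hline
$q=1$ & $N>N_2$\\ \hline
$q>1$, \ $\alpha pq\le\beta$ & $N>N_1$ \ and \ $N\ge N_4$\\ \hline
$q>1$, \ $\alpha pq>\beta$ & $N>\max\{N_1,N_2,N_3\}$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[The critical curve]\label{thm:curve}
Assume $(\mathcal P)$.
\begin{enumerate}
\item[\textup{(a)}] If $(\mathcal G)$ fails, then \eqref{eq:main} has no global solution for any data satisfying $(\mathcal U)$.
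\item[\textup{(b)}] If $(\mathcal G)$ holds, then for all compactly supported data satisfying $(\mathcal U)$ and all sufficiently small $\mu>0$, the problem with data $(\mu u_0,\mu v_0)$ has a bounded global solution.
\end{enumerate}
\end{theorem}

The mechanism is as follows. The fast component $u$ reaches distance $\rho$ at time $\rho^\alpha$. What it deposits in $v$ at that distance stays there until the much later time $\rho^\beta$. Thus $v$ behaves as if its initial datum had a tail $|x|^{-k}$, where at first $k=\min\{N,Nq-\alpha\}$. This tail feeds $u$, which deposits a new tail with exponent
\begin{equation}\label{eq:F}
F(k)=Nq-\alpha+\frac{\alpha q}{\beta}\,(kp-N-\beta).
\end{equation}
A local comparison argument shows that a global solution cannot have $k<N_1$. The problem is therefore decided by the iterates of $F$. The slope of $F$ is $\alpha pq/\beta$, which explains why the table changes at $\alpha pq=\beta$.

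We next allow the data to have tails of their own. When $(\mathcal G)$ holds, define
\begin{equation}\label{eq:bstar}
b^*=\begin{cases}
N_1&\text{if }N\ge N_4,\\[1mm]
\dfrac{\alpha\beta(q+1)-Nq(\beta-\alpha)}{\alpha pq-\beta}&\text{if }N<N_4,
\end{cases}
\qquad a^*=\frac{b^*+\alpha}{q}.
\end{equation}
Under $(\mathcal G)$, the second case occurs only if $\alpha pq>\beta$; see Lemma~\ref{lem:map}.

\begin{theorem}[The critical tails]\label{thm:tails}
Assume $(\mathcal P)$, $(\mathcal U)$ and $(\mathcal G)$.
\begin{enumerate}
\item[\textup{(a)}] Suppose that, for some $c>0$ and all large $|x|$, either $u_0(x)\ge c|x|^{-a}$ with $a<a^*$, or $v_0(x)\ge c|x|^{-b}$ with $b<b^*$. Then \eqref{eq:main} has no global solution.
\item[\textup{(b)}] If $a>a^*$ and $b>b^*$, there is $\varepsilon>0$ such that \eqref{eq:main} has a bounded global solution whenever
\[
u_0(x)\le\varepsilon(1+|x|)^{-a},\qquad v_0(x)\le\varepsilon(1+|x|)^{-b}.
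\]
\end{enumerate}
\end{theorem}

This is the counterpart for \eqref{eq:main} of the results of Lee and Ni \cite{LeeNi} and Mochizuki and Huang \cite{MH}. In those results the critical decay rates do not involve $N$, whereas here they do when $N<N_4$. We do not classify data with exactly the decay $a=a^*$ or $b=b^*$.

\begin{remark}
(i) As $\alpha\uparrow\beta$ with $p,q$ fixed, the threshold in $(\mathcal G)$ tends to the one in \eqref{eq:EH}. In \eqref{eq:EH} the whole critical curve belongs to the blow-up region. For $\alpha<\beta$, global solutions exist on the branch $N=N_5$, $q<1$, and on the branch $N=N_4>N_1$, $q>1$, $\alpha pq\le\beta$.

(ii) If $p=q>1$, then $N_1=N_2$, and each of the inequalities $N_3>N_1$ and $N_4>N_1$ is equivalent to $\alpha p^2>\beta$. Hence all nontrivial solutions blow up if and only if
\[
N\le\max\left\{\frac{\alpha p+\beta}{p^2-1},\ \frac{\alpha\beta(p+1)}{(p-1)(\alpha p+\beta)}\right\}.
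\]
For $N=1$, $\alpha=1$, $\beta=2$ this reads $p\le(1+\sqrt{17})/2$. The Fujita exponents of the two operators are $2$ and $3$.

(iii) If $q=1$, condition $(\mathcal G)$ reads $p(N-\alpha)>N+\beta$. The same exponent was found by Fino and Torebek \cite{FT} for the scalar equation with a Riesz potential source, which arises formally by dropping $\partial_tu$ from \eqref{eq:main}.

(iv) The number $N_3$ results from asking that the mass of $v$ stay bounded after one passage through the system. If $\alpha pq<\beta$, the inequality $N\le N_3$ does not force blow-up. For example, take $N=3$, $\alpha=1/2$, $\beta=2$, $p=2$ and $q$ slightly larger than $1$. Then $N<N_3$, and yet $(\mathcal G)$ holds.
\end{remark}

We close the introduction with the earlier work and the origin of the method. Unequal diffusion \emph{coefficients} do not change \eqref{eq:EH}, by a theorem of Fila, Levine and Uda \cite{FLU}. Systems with unequal \emph{orders} were studied by the test function method in \cite{GK,KQ,KLT}, and by probabilistic and heat kernel arguments in \cite{BLW,Villa}. These papers give sufficient conditions for blow-up of \eqref{eq:main} or of related systems, and expressions of the type $N_3$ appear in this literature. We know of no earlier necessary and sufficient condition for $\alpha\ne\beta$.

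Our approach comes from the work of H.~Chen, R.~Chen, Hauer and Wang \cite{CCHW} on the scalar equation with the logarithmic Laplacian, another problem without scaling. Their idea is to let the algebraic tail carried by the evolution take the place of scaling. For blow-up they bound the infimum of the solution over a ball, using the uniform local mass of the kernel and an ODE comparison \cite[Lemmas 2.5 and 3.3]{CCHW}. For existence they use an algebraic space-time profile that the Duhamel operator reproduces \cite[Lemmas 4.1 and 4.2]{CCHW}. Lemma~\ref{lem:test} and Proposition~\ref{prop:profile} below are the corresponding steps for \eqref{eq:main}. The new feature is that the tail is produced by the coupling, so its exponent is an unknown of the problem. Supersolutions built from the linear flow go back to Weissler \cite{Weissler}, and the iteration over shrinking time intervals in Lemma~\ref{lem:test} is a form of the slicing method of \cite{AKT}.

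Section~2 collects the kernel estimates and rewrites $(\mathcal G)$ in terms of $F$. Section~3 contains the lower bounds and the profile estimates. Section~4 treats the noncritical regime. Section~5 settles the borderline cases and completes the proofs of both theorems.

\section{Preliminaries and Basic Properties}

Assumption $(\mathcal P)$ is in force from now on. We write $B_\rho$ for the ball of radius $\rho$ centered at the origin. The positive constants $c$ and $C$ may change from line to line and never depend on the space, time or radius variables.

\subsection{Kernel estimates and supersolutions}

For $0<\gamma\le2$, the kernel of $S_\gamma(t)$ is $K_t^\gamma(x)=t^{-N/\gamma}K_1^\gamma(t^{-1/\gamma}x)$. The function $K_1^\gamma$ is a Gaussian or, by subordination, a mixture of Gaussians. It is bounded, positive and radially nonincreasing, and has integral one. Consequently
\begin{align}
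K_t^\gamma(x)&\le C\,(t^{1/\gamma}+|x|)^{-N},\label{eq:Kup}\\
K_t^\gamma(x)&\ge c_L\,t^{-N/\gamma}\qquad\text{if }|x|\le Lt^{1/\gamma},\quad\text{for each }L>0.\label{eq:Klow}
\end{align}
If $x\in B_\rho$ and $t\le\rho^\gamma$, the set $B_\rho\cap\{|y-x|<t^{1/\gamma}\}$ contains a ball of radius $t^{1/\gamma}/2$. So \eqref{eq:Klow} gives
\begin{equation}\label{eq:localmass}
\int_{B_\rho}K_t^\gamma(x-y)\,dy\ge c\qquad\text{for }x\in B_\rho,\quad 0<t\le\rho^\gamma.
\end{equation}

For a bounded, nonnegative, radially nonincreasing function $g$, let $\bar g(\rho)$ be its mean over $B_\rho$. Then $\bar g$ is nonincreasing, $g(y)\le\bar g(|y|)$, and
\begin{equation}\label{eq:doubling}
\bar g(\rho)\le L^N\bar g(L\rho)\qquad\text{for }L\ge1.
\end{equation}

\begin{lemma}\label{lem:average}
For $g$ as above,
\begin{equation}\label{eq:average}
S_\gamma(t)g(x)\le C\,\bar g(t^{1/\gamma}+|x|).
\end{equation}
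In particular, let $d\ge1$ and $0<\ell\le\min\{m,N\}$, with $\ell<N$ unless $m>N$. Then
\begin{equation}\label{eq:power}
S_\gamma(t)\bigl[(d+|\cdot|)^{-m}\bigr](x)\le C\,d^{\ell-m}\,(d+t^{1/\gamma}+|x|)^{-\ell},
\end{equation}
with $C$ independent of $d$.
\end{lemma}

\begin{proof}
Put $\rho=t^{1/\gamma}+|x|$. If $|y|\ge\rho/2$, then $g(y)\le2^N\bar g(\rho)$. If $|y|<\rho/2$, then $t^{1/\gamma}+|x-y|\ge\rho/2$, so $K_t^\gamma(x-y)\le C\rho^{-N}$ by \eqref{eq:Kup}. Adding the two contributions gives \eqref{eq:average}.

Now let $g=(d+|\cdot|)^{-m}$. For $\rho\le d$ we have $\bar g(\rho)\le d^{-m}$. For $\rho\ge d$ we have $\bar g(\rho)\le Cd^{\ell-m}\rho^{-\ell}$. This follows from $g(y)\le d^{\ell-m}|y|^{-\ell}$ when $\ell<N$, and from $\int g=Cd^{N-m}$ when $\ell=N<m$. Hence \eqref{eq:power} holds.
\end{proof}

\begin{lemma}\label{lem:super}
Let $\varphi,\psi,U,V$ be bounded, nonnegative and measurable, and suppose that
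\[
S_\alpha(t)\varphi+\D_\alpha(V^p)\le C_0U,\qquad S_\beta(t)\psi+\D_\beta(U^q)\le C_0V
\]
on $(0,\infty)\times\R^N$. Then there is $\varepsilon>0$ such that \eqref{eq:main} has a bounded global solution whenever $0\le u_0\le\varepsilon\varphi$ and $0\le v_0\le\varepsilon\psi$.
\end{lemma}

\begin{proof}
Since $pq>1$, we can choose $\delta>0$ with $C_0^{q+1}\delta^{pq-1}\le1$. Set $\varepsilon=\min\{\delta^p,\delta/C_0\}$. Then $(C_0\delta^pU,\delta V)$ is a supersolution of \eqref{eq:mild}. The Picard iterates starting from $(0,0)$ increase and stay below this pair. By monotone convergence their limit solves \eqref{eq:mild}.
\end{proof}

\subsection{The map of tail exponents}

With $F$ as in \eqref{eq:F}, put
\[
k_*=N_1,\qquad k_0=\min\{N,\,Nq-\alpha\},\qquad h(k)=F(k)-k.
\]
The function $h$ is affine with slope $\alpha pq/\beta-1$. The number $k_*$ is characterized by
\begin{equation}\label{eq:kstar}
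k_*pq=k_*+\alpha q+\beta.
\end{equation}
Direct substitution gives
\begin{equation}\label{eq:h}
\begin{aligned}
h(k_*)&=q\Bigl(1-\frac\alpha\beta\Bigr)(N-N_4),\\
h(Nq-\alpha)&=\frac{\alpha q(pq-1)}{\beta}\,(N-N_2),\\
\beta\,h(N)&=N\bigl(\alpha q(p-1)+\beta(q-1)\bigr)-\alpha\beta(q+1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:map}
Condition $(\mathcal G)$ holds if and only if one of the following holds:
\begin{enumerate}
\item[\textup{(G1)}] $k_*<k_0$, and either $h(k_*)>0$ or $h(k_*)<0<h(k_0)$;
\item[\textup{(G2)}] $k_*=k_0<N$ and $h(k_*)>0$;
\item[\textup{(G3)}] $k_*<k_0$ and $h(k_*)=0$.
\end{enumerate}
In each case $b^*$ is well defined, and $b^*=\min\{k\ge k_*:h(k)\ge0\}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:h} and the identities
\[
Nq-\alpha-k_*=q(N-N_5),\qquad N_4-N_5=\frac{\alpha(q-1)}{q},\qquad
N_2-N_5=\frac{(\beta-\alpha)(q-1)}{q(pq-1)}.
\]

Suppose that $q\le1$. Then $k_0=Nq-\alpha<N$, and each of (G1)--(G3) requires $N\ge N_5$. If $q<1$, the inequality $N\ge N_5$ implies $N>N_4$, hence $h(k_*)>0$, and so (G1) or (G2) holds. If $q=1$, then $N_2=N_4=N_5$. In that case (G1) holds for $N>N_2$, and none of the three holds for $N=N_2$.

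Suppose that $q>1$. Then (G2) is impossible, because it requires $N=N_5<N_4$ and $N>N_4$. Moreover, $k_*<k_0$ means $N>\max\{N_1,N_5\}$.

If $\alpha pq\le\beta$, then $h$ is nonincreasing. So (G1) or (G3) holds exactly when $k_*<k_0$ and $h(k_*)\ge0$. As $N_4>N_5$, this means $N>N_1$ and $N\ge N_4$.

If $\alpha pq>\beta$, then $h$ is strictly increasing. So (G1) or (G3) holds exactly when $k_*<k_0$ and $h(k_0)>0$. Here $h(k_0)=\min\{h(N),h(Nq-\alpha)\}$, which is positive exactly when $N>\max\{N_2,N_3\}$. As $N_2>N_5$, we obtain the last row of the table.

Finally, if $N\ge N_4$, then $h(k_*)\ge0$ and the minimum is $k_*$. If $N<N_4$, then $h(k_*)<0<h(k_0)$ by (G1). Hence $\alpha pq>\beta$, and the minimum is the zero of $h$, which is the second value in \eqref{eq:bstar}.
\end{proof}

\section{Lower Bounds and Profile Estimates}

\subsection{Local comparison and growth of the masses}

In this subsection $(u,v)$ is a global solution with data satisfying $(\mathcal U)$. By \eqref{eq:mild}, both components are positive everywhere. We first show that $v$ cannot be large throughout a cylinder.

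\begin{lemma}\label{lem:test}
For every $\rho\ge1$,
\[
\inf\{v(t,x):\rho^\beta\le t\le3\rho^\beta,\ x\in B_\rho\}\le C\rho^{-k_*}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $t_j=(2-2^{-j})\rho^\beta$, and let $m_j$ be the infimum of $v$ over $[t_j,3\rho^\beta]\times B_\rho$.

Take $x\in B_\rho$ and $t_j+2^{-j-2}\rho^\beta\le t\le3\rho^\beta$. In $\D_\alpha(v^p)(t,x)$, keep only the times in $(t-2^{-j-2}\rho^\alpha,t)$. These exceed $t_j$ because $\rho^\alpha\le\rho^\beta$. Then \eqref{eq:localmass} gives
\[
u(t,x)\ge c\,2^{-j}\rho^\alpha m_j^p.
\]
For $t_{j+1}\le t\le3\rho^\beta$, keep only the times in $(t-2^{-j-2}\rho^\beta,t)$ in $\D_\beta(u^q)(t,x)$. In the same way,
\[
m_{j+1}\ge c\,2^{-j}\rho^\beta\bigl(2^{-j}\rho^\alpha m_j^p\bigr)^q.
\]
By \eqref{eq:kstar}, the numbers $z_j=\rho^{k_*}m_j$ satisfy $z_{j+1}\ge c_1\,2^{-j(q+1)}z_j^{pq}$, with $c_1$ independent of $j$ and $\rho$.

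Put $\Lambda=2^{(q+1)/(pq-1)}$. If $c_1z_0^{pq-1}\ge\Lambda$, induction gives $z_j\ge\Lambda^jz_0$ for all $j$. Then $v=\infty$ on $[2\rho^\beta,3\rho^\beta]\times B_\rho$, which is impossible. Hence $z_0\le C$.
\end{proof}

We measure each component by the mass it has received inside its own diffusion ball:
\[
X(t)=\int_{B_{t^{1/\alpha}}}\Bigl(u_0+\int_0^tv^p\,d\sigma\Bigr)dy,\qquad
Y(t)=\int_{B_{t^{1/\beta}}}\Bigl(v_0+\int_0^tu^q\,d\sigma\Bigr)dy.
\]
Both functions are positive and nondecreasing. For $k\in\R$, set
\[
Z_k(t)=t^{(k-N)/\beta}\,Y(t).
\]
A positive lower bound for $Z_k$ expresses that $v$ carries a tail at least as heavy as $|x|^{-k}$.

\begin{lemma}\label{lem:masses}
For $t>0$,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
u(t,x)&\ge c\,t^{-N/\alpha}X(t/2)&&\text{if }|x|\le t^{1/\alpha},\\
v(t,x)&\ge c\,t^{-N/\beta}Y(t/2)&&\text{if }|x|\le t^{1/\beta}.
\end{aligned}
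\end{equation}
For $t\ge1$,
\begin{align}
Z_{k_*}(t)&\le C,\label{eq:apriori}\\
X(t)&\ge c\int_1^t\sigma^{-N(p-1)/\beta}\,Y(\sigma/2)^p\,d\sigma,\label{eq:X}\\
Y(t)&\ge c\int_1^{t^{\alpha/\beta}}\sigma^{-N(q-1)/\alpha}\,X(\sigma/2)^q\,d\sigma.\label{eq:Y}
\end{align}
Finally, for each $k\in\R$ and all large $t$,
\begin{align}
X(t)&\ge c\,t^{(\beta+N-kp)/\beta}Z_k(t/4)^p,\label{eq:Xstep}\\
Z_{Nq-\alpha}(t)&\ge c\,X(t^{\alpha/\beta}/4)^q,\label{eq:Ystep}\\
Z_{F(k)}(t)&\ge c\,Z_k(t^{\alpha/\beta}/16)^{pq}.\label{eq:loop}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma\in\{\alpha,\beta\}$. By \eqref{eq:Klow}, $K^\gamma_{t-\sigma}(x-y)\ge ct^{-N/\gamma}$ for $0\le\sigma\le t/2$ and $|x|,|y|\le t^{1/\gamma}$. Inserting this in \eqref{eq:mild} gives \eqref{eq:pointwise}. In particular, $X$ and $Y$ are finite.

Let $\rho^\beta=2t$. By \eqref{eq:pointwise}, $v\ge ct^{-N/\beta}Y(t)$ on $[2t,6t]\times B_\rho$. So \eqref{eq:apriori} follows from Lemma~\ref{lem:test}.

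For $1\le\sigma\le t$ we have $B_{\sigma^{1/\beta}}\subset B_{t^{1/\alpha}}$. Integrating the $p$th power of the lower bound for $v(\sigma,\cdot)$ over the smaller ball gives \eqref{eq:X}. For $1\le\sigma\le t^{\alpha/\beta}$ we have $\sigma\le t$ and $B_{\sigma^{1/\alpha}}\subset B_{t^{1/\beta}}$. The lower bound for $u(\sigma,\cdot)$ then gives \eqref{eq:Y}.

Restricting \eqref{eq:X} to $\sigma\ge t/2$ and \eqref{eq:Y} to $\sigma\ge t^{\alpha/\beta}/2$ yields \eqref{eq:Xstep} and \eqref{eq:Ystep}. Combining the two,
\[
Z_{Nq-\alpha}(t)\ge c\,t^{\frac{\alpha q}{\beta}\cdot\frac{\beta+N-kp}{\beta}}\,Z_k(t^{\alpha/\beta}/16)^{pq}.
\]
By \eqref{eq:F}, this is \eqref{eq:loop}.
\end{proof}

\subsection{Profiles adapted to the two diffusion scales}

We now reduce the construction of a supersolution to three one-dimensional integrals. Throughout,
\[
\tau=1+t,\qquad \eta=\tau^{1/\beta}+|x|.
\]
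Fix $k\in(0,N)$ and $\theta\ge0$, and let
\[
\omega(\eta)=\eta^{-k}(\log e\eta)^{-\theta},\qquad V(t,x)=\omega(\eta).
\]
We call a number $\ell$ \emph{admissible} if
\[
0<\ell\le\min\{kp,N\},\qquad \ell\ne\alpha,\qquad\text{and}\qquad \ell<N\ \text{ unless }\ kp>N.
\]
For such $\ell$, put
\[
\nu=\frac{kp-\ell}{\beta}\ge0,\qquad
A(\tau)=\tau^{-\nu}(\log e\tau)^{-\theta p},\qquad
M(\tau)=1+\int_1^\tau A(\sigma)\,d\sigma.
\]
Since $A\le1$ is nonincreasing, $\tau A(\tau)\le M(\tau)$. Given $a>0$ with $a\ne N$, let $a_0=\min\{a,N\}$ and define, for $\tau,\eta\ge1$,
\[
U_0=(\tau^{1/\alpha}+\eta)^{-a_0},\qquad
U_1=M(\tau)(\tau^{1/\alpha}+\eta)^{-\ell},\qquad
U_2=\begin{cases}A(\tau)\min\{\tau,\eta^\alpha\}\,\eta^{-\ell}&\text{if }\ell>\alpha,\\ 0&\text{if }\ell<\alpha.\end{cases}
\]
Each $U_i$ is nonincreasing in $\eta$ and satisfies $U_i(\tau,\eta)\le CU_i(\tau,2\eta)$. Finally, let
\[
H_i(\eta)=\int_1^{\eta^\beta}U_i(\tau,\eta)^q\,d\tau,\qquad i=0,1,2.
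\]
We have $U_2\le CU_1$ when $\tau\le\eta^\alpha$. Therefore, if $\ell>\alpha$,
\begin{equation}\label{eq:H2}
H_2(\eta)\le CH_1(\eta)+\eta^{(\alpha-\ell)q}\int_{\eta^\alpha}^{\eta^\beta}A(\tau)^q\,d\tau.
\end{equation}

\begin{proposition}\label{prop:profile}
Let $b>k$, and suppose that $H_i(\eta)\le C\omega(\eta)$ for all $\eta\ge1$ and $i=0,1,2$. Then the conclusion of Theorem~\ref{thm:tails}\textup{(b)} holds for the pair $(a,b)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:super} with $\varphi=(1+|x|)^{-a}$, $\psi=(1+|x|)^{-b}$ and $U=U_0+U_1+U_2$, evaluated at $(\tau,\eta)$.

The functions $V$, $U_0$ and $U_2$ are at most $1$. To bound $U_1$, keep only the interval $(\tau,2\tau)$ in $H_1((2\tau)^{1/\beta})$. This gives $\tau\,(M(\tau)\tau^{-\ell/\alpha})^q\le C$, so $U_1$ is bounded too.

\medskip\noindent\textbf{Step 1. The linear terms.}
The quantities $\tau^{1/\alpha}+\eta$ and $1+t^{1/\alpha}+|x|$ are comparable. Hence \eqref{eq:power} gives $S_\alpha(t)\varphi\le CU_0$. Choosing $b_0\in(k,\min\{b,N\})$, we also get $S_\beta(t)\psi\le C\eta^{-b_0}\le CV$.

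\medskip\noindent\textbf{Step 2. The fast Duhamel term.}
Let $0<\sigma<t$ and $d=(1+\sigma)^{1/\beta}$. Then
\[
V(\sigma,y)^p\le C\bigl(\log e(1+\sigma)\bigr)^{-\theta p}(d+|y|)^{-kp},
\]
and \eqref{eq:power} yields
\[
S_\alpha(t-\sigma)V(\sigma)^p(x)\le CA(1+\sigma)\bigl(d+(t-\sigma)^{1/\alpha}+|x|\bigr)^{-\ell}.
\]
For $\sigma\le t/2$ the last bracket is at least $c(\tau^{1/\alpha}+\eta)$. These times contribute at most $CU_1$ to $\D_\alpha(V^p)$. For $\sigma\ge t/2$ we have $A(1+\sigma)\le CA(\tau)$ and $d+|x|\ge c\eta$. These times contribute at most
\[
CA(\tau)\int_0^\tau(\sigma^{1/\alpha}+\eta)^{-\ell}\,d\sigma.
\]
If $\ell>\alpha$, the integral is at most $C\min\{\tau,\eta^\alpha\}\eta^{-\ell}$. If $\ell<\alpha$, it is at most $C\tau(\tau^{1/\alpha}+\eta)^{-\ell}$, and we use $\tau A\le M$. In both cases $\D_\alpha(V^p)\le CU$.

\medskip\noindent\textbf{Step 3. The slow Duhamel term.}
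With $d$ as above, let $g_\sigma(y)=U(1+\sigma,d+|y|)^q$. This function is radially nonincreasing. The doubling property of $U$ gives $g_\sigma(0)\le C\bar g_\sigma(d)$. Together with \eqref{eq:doubling}, this shows that
\[
\bar g_\sigma(\rho)\le C\bar g_\sigma(\rho+d)\qquad\text{for all }\rho>0.
\]
Since $(t-\sigma)^{1/\beta}+|x|+d\ge c\eta$, it follows from \eqref{eq:average} that $S_\beta(t-\sigma)g_\sigma(x)\le C\bar g_\sigma(\eta)$. Thus
\[
\D_\beta(U^q)(t,x)\le C\eta^{-N}\int_0^t\int_{B_\eta}g_\sigma(y)\,dy\,d\sigma.
\]
Use polar coordinates in $y$ and the variable $\xi=d+|y|$. On the domain of integration, $1\le\xi\le2\eta$, $|y|\le\xi$ and $1+\sigma\le\xi^\beta$. Tonelli's theorem gives
\[
\D_\beta(U^q)(t,x)\le C\eta^{-N}\int_1^{2\eta}\xi^{N-1}\sum_{i=0}^2H_i(\xi)\,d\xi
\le C\eta^{-N}\int_1^{2\eta}\xi^{N-1}\omega(\xi)\,d\xi\le C\omega(\eta),
\]
where the last step uses $k<N$. The hypotheses of Lemma~\ref{lem:super} are now verified.
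\end{proof}

\section{Blow-Up and Global Existence in the Noncritical Regime}

We first attach a tail exponent to every global solution and show that $F$ cannot decrease it.

\begin{proposition}\label{prop:necessary}
Let $(u,v)$ be a global solution with data satisfying $(\mathcal U)$, and set
\[
\mathcal K=\Bigl\{k\in\R:\liminf_{t\to\infty}Z_k(t)>0\Bigr\},\qquad \bar k=\inf\mathcal K.
\]
Then $N$ and $Nq-\alpha$ belong to $\mathcal K$, and
\[
k_*\le\bar k\le k_0,\qquad h(\bar k)\ge0.
\]
If $v_0(x)\ge c|x|^{-b}$ for large $|x|$, then $b\ge\bar k$. If $u_0(x)\ge c|x|^{-a}$ for large $|x|$, then $aq-\alpha\ge\bar k$.
\end{proposition}

\begin{proof}
Since $Z_N=Y$ is positive and nondecreasing, $N\in\mathcal K$. Since $X$ is positive and nondecreasing, \eqref{eq:Ystep} gives $Nq-\alpha\in\mathcal K$. By \eqref{eq:apriori}, $\mathcal K\subset[k_*,\infty)$. By \eqref{eq:loop}, $F(k)\in\mathcal K$ whenever $k\in\mathcal K$. Letting $k\to\bar k$ within $\mathcal K$, we obtain $F(\bar k)\ge\bar k$.

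The lower bound on $v_0$ gives $Y(t)\ge ct^{(N-b)/\beta}$ for large $t$, so $b\in\mathcal K$. The lower bound on $u_0$ gives $X(t)\ge ct^{(N-a)/\alpha}$ for large $t$. Then \eqref{eq:Ystep} yields $Z_{Nq-\alpha}(t)\ge ct^{(N-a)q/\beta}$, which means that $aq-\alpha\in\mathcal K$.
\end{proof}

For the converse we estimate the integrals $H_i$ when $\omega$ is a pure power. Let
\[
F_\ell(k)=\ell q-\alpha+\frac{\alpha q}{\beta}(kp-\ell-\beta)=\ell q-\alpha+\alpha q(\nu-1),
\]
so that $F_N=F$.

\begin{lemma}\label{lem:H}
Let $\theta=0$ and $k_*\le k<N$. Let $\ell$ be admissible, with $\nu\ne1$ and $\nu q\ne1$. Assume that
\[
a_0q-\alpha\ge k,\qquad F_\ell(k)\ge k,\qquad\text{and}\qquad \ell q-\alpha\ge k\ \text{ if }\nu>1.
\]
Then $H_i(\eta)\le C\eta^{-k}$ for $\eta\ge1$ and $i=0,1,2$.
\end{lemma}

\begin{proof}
Splitting at $\tau=\eta^\alpha$ shows that
\begin{equation}\label{eq:elementary}
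\int_1^\infty\tau^{j}(\tau^{1/\alpha}+\eta)^{-m}\,d\tau\le C\eta^{\alpha(j+1)-m}
\qquad\text{if }j\ge0,\quad m>\alpha(j+1).
\end{equation}
Hence $H_0\le C\eta^{\alpha-a_0q}\le C\eta^{-k}$.

If $\nu<1$, then $M(\tau)\le C\tau^{1-\nu}$, and \eqref{eq:elementary} gives $H_1\le C\eta^{-F_\ell(k)}$. If $\nu>1$, then $M$ is bounded and $H_1\le C\eta^{\alpha-\ell q}$. In both cases $H_1\le C\eta^{-k}$.

Since $\nu q\ne1$, the last term in \eqref{eq:H2} is at most
\[
C\eta^{(\alpha-\ell)q}\bigl(\eta^{\alpha(1-\nu q)}+\eta^{\beta(1-\nu q)}\bigr)
=C\bigl(\eta^{-F_\ell(k)}+\eta^{-(kpq-\alpha q-\beta)}\bigr).
\]
By \eqref{eq:kstar}, $kpq-\alpha q-\beta\ge k$ for $k\ge k_*$. So $H_2\le C\eta^{-k}$.
\end{proof}

\begin{proposition}\label{prop:G1}
Theorem~\ref{thm:tails}\textup{(b)} holds in case \textup{(G1)}.
\end{proposition}

\begin{proof}
Lowering $a$ slightly if necessary, we may assume that $a\ne N$. In case (G1) we have $b^*<k_0$, and $h>0$ immediately to the right of $b^*$. Also $a_0q-\alpha>b^*$, because $a>a^*$ and $Nq-\alpha\ge k_0$. We can therefore choose $k$ with
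\[
b^*<k<\min\{k_0,\ b,\ a_0q-\alpha\},\qquad F(k)>k.
\]
Take $\theta=0$. At the two values $\ell=N$ and $\ell=kp$ we have
\[
F_N(k)=F(k)>k,\qquad F_{kp}(k)=kpq-\alpha q-\alpha>k,
\]
the second because $k>k_*$ and $\alpha<\beta$. By continuity, $F_\ell(k)>k$ for all $\ell$ slightly smaller than $\min\{kp,N\}$. Excluding at most three values, we can also arrange $\ell\ne\alpha$, $\nu\ne1$ and $\nu q\ne1$.

If $kp\le N$, then $\nu$ is close to zero, so $\nu<1$. If $kp>N$, then $\ell$ is close to $N$, so $\ell q-\alpha>k$. Thus Lemma~\ref{lem:H} applies, and Proposition~\ref{prop:profile} gives the result.
\end{proof}

\section{Blow-Up and Global Existence in the Critical Regime}

In some borderline cases one of the masses $X,Y$ gains a logarithmic factor, and this leads to blow-up. When $\alpha pq>\beta$, the logarithm need not contradict \eqref{eq:apriori} by itself. It is then amplified by repeated use of \eqref{eq:loop}.

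\begin{proposition}\label{prop:critical}
Suppose that a global solution exists for some data satisfying $(\mathcal U)$. Then:
\begin{enumerate}
\item[\textup{(i)}] $N\ne k_*$;
\item[\textup{(ii)}] if $h(k_0)=0$, then $k_0>k_*$ and $\alpha pq\le\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(i).} Let $t\ge2$ and $\rho=(t/2)^{1/\beta}$. By \eqref{eq:pointwise}, $v\ge ct^{-N/\beta}$ on $[t/2,t]\times B_\rho$. Keep only the times in $(t-\rho^\alpha,t)\subset(t/2,t)$ in $\D_\alpha(v^p)$. Then \eqref{eq:localmass} gives $u(t,\cdot)\ge ct^{(\alpha-Np)/\beta}$ on $B_\rho$. Therefore
\[
Y(t)\ge c\int_2^t\sigma^{(N+\alpha q-Npq)/\beta}\,d\sigma.
\]
If $N=k_*$, the exponent equals $-1$ by \eqref{eq:kstar}. Then $Z_{k_*}=Y$ is unbounded, contrary to \eqref{eq:apriori}.

\smallskip
\textbf{(ii).} Assume that $h(k_0)=0$. We claim that
\begin{equation}\label{eq:Zinfty}
Z_{k_0}(t)\longrightarrow\infty\qquad\text{as }t\to\infty.
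\end{equation}
Recall from Proposition~\ref{prop:necessary} that $k_0\in\mathcal K$.

Suppose first that $k_0=N$. By \eqref{eq:Xstep}, $X(\sigma)\ge c\sigma^{(\beta+N-Np)/\beta}$ for large $\sigma$. The integrand in \eqref{eq:Y} is then at least $c\sigma^{-1-h(N)/\alpha}=c/\sigma$ for large $\sigma$. Hence $Z_N=Y\to\infty$.

Suppose next that $k_0=Nq-\alpha$. By \eqref{eq:F}, the equality $h(k_0)=0$ means $k_0p=N+\beta$. The integrand in \eqref{eq:X} is at least $c\sigma^{(N-k_0p)/\beta}=c/\sigma$ for large $\sigma$. Hence $X\to\infty$, and \eqref{eq:Ystep} gives \eqref{eq:Zinfty}.

Comparing \eqref{eq:Zinfty} with \eqref{eq:apriori}, we get $k_0>k_*$. Since $F(k_0)=k_0$, inequality \eqref{eq:loop} shows that a suitable positive multiple $W$ of $Z_{k_0}$ satisfies
\[
W(t)\ge W(t^{\alpha/\beta}/16)^{pq}\qquad\text{for large }t.
\]
By \eqref{eq:Zinfty} we can choose a large $t_0$ with $W(t_0)\ge e$. Define $t_{j+1}=(16t_j)^{\beta/\alpha}$. Then
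\[
\log W(t_j)\ge(pq)^j,\qquad \log t_j\le C(\beta/\alpha)^j.
\]
On the other hand, \eqref{eq:apriori} gives $\log W(t)\le C\log t$ for large $t$. It follows that $pq\le\beta/\alpha$.
\end{proof}

In the remaining borderline cases the tail of $v$ is already heavier than $|x|^{-N}$, and small data give global solutions. Case (G3) requires a logarithmic correction of the profile.

\begin{proposition}\label{prop:G23}
Theorem~\ref{thm:tails}\textup{(b)} holds in cases \textup{(G2)} and \textup{(G3)}.
\end{proposition}

\begin{proof}
In both cases $b^*=k_*<N$. Also $N\ge N_4>\alpha$ by \eqref{eq:h}. We take $k=k_*$ and $\ell=N$. By \eqref{eq:kstar}, the number $\nu=(k_*p-N)/\beta$ satisfies
\begin{equation}\label{eq:nuq}
\beta(1-\nu q)=q(N-\alpha)-k_*=q(N-N_4).
\end{equation}

\smallskip\noindent\textbf{Case (G2).}
Here $k_*=Nq-\alpha$. Thus $a^*=N$, and so $a>N$ and $a_0=N$. By \eqref{eq:F}, $0<h(k_*)=\alpha q(\nu-1)$, so $\nu>1$. In particular $kp>N$, and $\ell=N$ is admissible. Since $N>N_4$, \eqref{eq:nuq} gives $\nu q<1$. Finally,
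\[
a_0q-\alpha=\ell q-\alpha=k,\qquad F_\ell(k)>k.
\]
Lemma~\ref{lem:H} and Proposition~\ref{prop:profile} apply with $\theta=0$.

\smallskip\noindent\textbf{Case (G3).}
Here $N=N_4$, that is, $k_*=q(N-\alpha)$. Since $k_*<Nq-\alpha$, we have $q>1$. By \eqref{eq:nuq}, $\nu=1/q\in(0,1)$, so $\ell=N$ is again admissible. Take
\[
\theta=\frac1{pq-1},\qquad\text{so that}\qquad 1-\theta pq=-\theta.
\]
We may assume that $a\ne N$. Then $a_0q-\alpha>k_*$, and \eqref{eq:elementary} gives $H_0\le C\eta^{\alpha-a_0q}\le C\omega(\eta)$.

Since $\nu<1$, we have $M(\tau)\le C\tau A(\tau)$. Splitting at $\tau=\eta^\alpha$ and using $N>\alpha$, we find
\[
H_1(\eta)\le C\int_1^\infty\frac{\tau^{q-1}(\log e\tau)^{-\theta pq}}{(\tau^{1/\alpha}+\eta)^{Nq}}\,d\tau
\le C\eta^{-k_*}(\log e\eta)^{-\theta pq}\le C\omega(\eta).
\]
The last term in \eqref{eq:H2} equals
\[
\eta^{-k_*}\int_{\eta^\alpha}^{\eta^\beta}(\log e\tau)^{-\theta pq}\,\frac{d\tau}{\tau}
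\le C\eta^{-k_*}(\log e\eta)^{1-\theta pq}=C\omega(\eta).
\]
So $H_2\le C\omega$, and Proposition~\ref{prop:profile} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tails}.}]
\textbf{(a).} Suppose that a global solution exists. Proposition~\ref{prop:necessary} gives $\bar k\ge k_*$ and $h(\bar k)\ge0$. Hence $\bar k\ge b^*$ by Lemma~\ref{lem:map}. By the same proposition, a lower bound $v_0\ge c|x|^{-b}$ at infinity forces $b\ge b^*$. A lower bound $u_0\ge c|x|^{-a}$ forces $aq-\alpha\ge b^*$, that is, $a\ge a^*$.

\smallskip
\textbf{(b).} This follows from Lemma~\ref{lem:map} and Propositions~\ref{prop:G1} and~\ref{prop:G23}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:curve}.}]
\textbf{(a).} Suppose that a global solution exists for some data satisfying $(\mathcal U)$. By Proposition~\ref{prop:necessary}, there is $\bar k\in[k_*,k_0]$ with $h(\bar k)\ge0$. We show that one of (G1)--(G3) holds.

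Suppose that $k_*=k_0$. Then $h(k_*)\ge0$. Proposition~\ref{prop:critical} gives $k_0<N$ and $h(k_0)\ne0$, so (G2) holds.

Suppose that $k_*<k_0$. If $h(k_*)\ge0$, then (G1) or (G3) holds. If $h(k_*)<0$, then $h$ is strictly increasing, so $\alpha pq>\beta$ and $h(k_0)\ge h(\bar k)\ge0$. Proposition~\ref{prop:critical}(ii) excludes $h(k_0)=0$, so (G1) holds.

By Lemma~\ref{lem:map}, $(\mathcal G)$ holds in every case.

\smallskip
\textbf{(b).} Fix any $a>a^*$ and $b>b^*$. For compactly supported data and small $\mu$, the pair $(\mu u_0,\mu v_0)$ satisfies the hypothesis of Theorem~\ref{thm:tails}(b).
\end{proof}

\begin{remark}
The proofs use only the bounds \eqref{eq:Kup} and \eqref{eq:Klow}, the positivity of the kernels, and the fact that their mass is at most one. They do not use translation invariance. Both theorems therefore hold for any pair of kernels $K_t^\alpha(x,y)$, $K_t^\beta(x,y)$ with these properties, with $|x-y|$ in place of $|x|$ in the two bounds.
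\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AKT} R. Agemi, Y. Kurokawa and H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions, \emph{J. Differential Equations} 167 (2000), 87--133.

\bibitem{BLW} M. Birkner, J. A. L\'opez-Mimbela and A. Wakolbinger, Blow-up of semilinear PDE's at the critical dimension. A probabilistic approach, \emph{Proc. Amer. Math. Soc.} 130 (2002), 2431--2442.

\bibitem{CCHW} H. Chen, R. Chen, D. Hauer and J. Wang, Sharp lifespan dichotomies and threshold phenomena for semilinear heat equations driven by the logarithmic Laplacian, arXiv:2607.29318 (2026).

\bibitem{EH} M. Escobedo and M. A. Herrero, Boundedness and blow up for a semilinear reaction-diffusion system, \emph{J. Differential Equations} 89 (1991), 176--202.

\bibitem{FLU} M. Fila, H. A. Levine and Y. Uda, A Fujita-type global existence--global non-existence theorem for a system of reaction diffusion equations with differing diffusivities, \emph{Math. Methods Appl. Sci.} 17 (1994), 807--835.

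\bibitem{FT} A. Z. Fino and B. T. Torebek, Parabolic problems whose Fujita critical exponent is not given by scaling, preprint (2025).

\bibitem{Fujita} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.

\bibitem{GK} M. Guedda and M. Kirane, Criticality for some evolution equations, \emph{Differ. Equ.} 37 (2001), 540--550.

\bibitem{KO} T. Kakehi and Y. Oshita, Blowup and global existence of a solution to a semilinear reaction-diffusion system with the fractional Laplacian, \emph{Math. J. Okayama Univ.} 59 (2017), 175--218.

\bibitem{KLT} M. Kirane, Y. Laskri and N.-e. Tatar, Critical exponents of Fujita type for certain evolution equations and systems with spatio-temporal fractional derivatives, \emph{J. Math. Anal. Appl.} 312 (2005), 488--501.

\bibitem{KQ} M. Kirane and M. Qafsaoui, Global nonexistence for the Cauchy problem of some nonlinear reaction-diffusion systems, \emph{J. Math. Anal. Appl.} 268 (2002), 217--243.

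\bibitem{LeeNi} T.-Y. Lee and W.-M. Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, \emph{Trans. Amer. Math. Soc.} 333 (1992), 365--378.

\bibitem{MH} K. Mochizuki and Q. Huang, Existence and behavior of solutions for a weakly coupled system of reaction-diffusion equations, \emph{Methods Appl. Anal.} 5 (1998), 109--124.

\bibitem{Sugitani} S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, \emph{Osaka J. Math.} 12 (1975), 45--51.

\bibitem{Villa} J. Villa-Morales, Blow-up of mild solutions of a system of partial differential equations with distinct fractional diffusions, \emph{Electron. J. Differential Equations} (2014).

\bibitem{Weissler} F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, \emph{Israel J. Math.} 38 (1981), 29--40.

\end{thebibliography}

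\end{document}
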